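\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\def\calP{\mathcal{P}}
\def\calV{\mathcal{V}}
\def\calA{\mathcal{A}}
\def\bbR{\mathbb{R}}
\def\eps{\varepsilon}
\def\dmax{d_{\max}}
\newcommand{\spm}{\mathit{SPM}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{A Faster Algorithm for the Geodesic Centers of Polygonal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euclidean geodesic centers of a polygonal domain $\calP$ with
$n$ vertices. We show that all of them can be found in $O(n^{7.5}\log n)$
expected time and that there are only $O(n^{7.5})$ of them. The best previous
bounds were $O(n^{11}\log n)$ for the time and $O(n^{10})$ for the number. The
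algorithm fixes a radius and works with the arcs along which a region left
uncovered by a geodesic disk shrinks to a point. Its main ingredient is a
\emph{two-coloring property}: these arcs can be split into two classes with few
intersections inside each class, and the two classes never have to be overlaid.
\end{abstract}

\section{Introduction}

Let $\calP$ be a polygonal domain in the plane, that is, a closed polygon with
polygonal holes, and let $n$ be its total number of vertices. The
\emph{geodesic distance} $d(s,t)$ of two points of $\calP$ is the Euclidean
length of a shortest path joining them in $\calP$. Write
$\dmax(s)=\max_{t\in\calP}d(s,t)$. The minimum $r^*$ of $\dmax$ is the
\emph{geodesic radius}, and the points attaining it are the \emph{geodesic
centers}. Our goal is to compute them.

Without holes the problem is settled. Asano and Toussaint~\cite{AT} solved it in
$O(n^4\log n)$ time, Pollack, Sharir, and Rote~\cite{PSR} in $O(n\log n)$ time,
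and Ahn et al.~\cite{Ahn} in linear time.

With holes, the center need not be unique and farthest points may lie in the
interior of $\calP$. The first algorithm, by Bae, Korman, and
Okamoto~\cite{BKOc}, takes $O(n^{12+\epsilon})$ time. It searches the
decomposition $\Psi$ of $\calP$ into regions with equivalent shortest path maps,
whose size is $O(n^{10})$~\cite{CM}. Wang~\cite{W18} proved that there are
$O(|\Psi|)$ centers and computed all of them in $O(n^{11}\log n)$ time. This has
remained the best bound. More recently, Wang~\cite{W26} obtained
$O(n^5\log n\log^* n)$ time when the center is confined to the boundary, and
$O(n^{10+\epsilon})$ time when the farthest points are. For the unrestricted
problem his bound is $O((n^7+|\Psi|)\,n^{2+\epsilon})$, which exceeds $n^9$
whatever the true size of $\Psi$ is.

The related \emph{geodesic diameter} $\max_s\dmax(s)$ can be computed in
$O(n^{7.73})$ time~\cite{BKOd}, and in $O(n^{7.4+\epsilon})$ expected time with
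the data structure of de Berg, Miltzow, and Staals~\cite{BMS}. See~\cite{GKL}
for approximations of the diameter and for general polygonal surfaces.

\subsection{Our Contributions}

We compute all geodesic centers in $O(n^{7.5}\log n)$ expected time and show
that their number is $O(n^{7.5})$ (Theorem~\ref{thm:main}). The algorithm is
randomized, and its output is exact.

We do not use $\Psi$. Instead we fix a radius $r$ and count the connected
components of the set of points at distance more than $r$ from $s$. Apart from
some simpler events, this count changes only when $s$ crosses a \emph{peak arc},
where a component shrinks to a point. We cut $\calP$ into $O(n^4)$ cells with
$O(n^2)$ peak arcs each. Constructing the arrangement of the arcs in every cell
already leads to an $O(n^8\log n)$ time algorithm.

The further gain comes from the \emph{two-coloring property}: the arcs of a cell
can be colored red and blue so that only $O(n^{3.5})$ pairs of the same color
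intersect. It rests on two facts. First, when two arcs meet at $s$, their
shortest paths do not interleave around $s$. Second, if $s$ moves so that
certain paths only get shorter, then these paths can close off only $O(n)$
components within a cell. The count is a sum of a red term and a blue term, and
a plane sweep decides whether this sum vanishes somewhere without overlaying the
two colors.

Several tools are borrowed. The overlay of the shortest path maps of all
vertices goes back to Chiang and Mitchell~\cite{CM}. Applying a cutting to it,
so that only $O(n)$ distance functions matter in each cell, is due to de Berg,
Miltzow, and Staals~\cite{BMS}, and a similar reduction is used in~\cite{W26}.
Local maxima of the geodesic distance were analyzed in~\cite{BKOd,BKOc,W18}, and
our formula~\eqref{eq:grad} plays the role of the $\pi$-range of~\cite{W18}.
Lemma~\ref{lem:stable} is an instance of the critical point theory for distance
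functions of Grove and Shiohama~\cite{GS}. We pass from decision to optimization
by the methods of Megiddo~\cite{Meg} and Chan~\cite{Chan}.

We do not claim that the exponent $7.5$ is optimal. Apart from the handling of
intersections between arcs of one color, the algorithm takes $O(n^7)$ time up to
logarithmic factors. We were not able to reach that bound for the whole problem.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:obs} introduces the
peak arcs. Section~\ref{sec:color} proves the two-coloring property.
Section~\ref{sec:dec} solves the decision problem, and Section~\ref{sec:center}
computes the centers.

\section{Preliminaries}\label{sec:pre}

Let $\calV$ be the set of vertices of $\calP$, and let $\ell_e$ be the line
containing a polygon edge $e$. As in~\cite{W18}, no three vertices are collinear
and any two vertices are joined by a unique shortest path.

We use a real RAM that solves first-order problems of constant size over the
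reals in constant time. Earlier algorithms likewise solve algebraic systems of
constant size at unit cost~\cite{BKOd,W18}. The distances between vertices are
precomputed and enter such problems as constants. All \emph{arcs} are algebraic
of constant degree. The set of centers is finite~\cite{W18}. Hence, after a
random rotation of the axes, with probability one no two centers have the same
abscissa.

\paragraph{Shortest path maps.}
The map $\spm(s)$ partitions $\calP$ according to the last vertex on the
shortest path from $s$. It has size $O(n)$ and can be built in $O(n\log n)$
time~\cite{HS}. Its vertices include $\calV$, the points reached by shortest
paths from three directions, and the boundary points reached from two. The next
fact follows by cutting a corner. It also holds for several sources with
additive weights.

\begin{observation}\label{obs:cut}
If a shortest path from $s$ passes through a point $x\notin\calV$ without ending
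there, then all shortest paths from $s$ arrive at $x$ from the same direction.
\end{observation}

\paragraph{Cuttings.}
A \emph{trapezoid} is an open region bounded by two $x$-monotone arcs, its top
and bottom, and by two possibly degenerate vertical sides. We use the cutting
theorem in the following form~\cite{CF,BS}. Suppose we are given a trapezoid,
$O(1)$ multisets $\Gamma_i$ of at most $M$ arcs each, and a parameter
$\rho=O(M)$. Then the trapezoid can be divided into $O(\rho^2)$ trapezoids, each
met by at most $|\Gamma_i|/\rho$ arcs of every $\Gamma_i$. The trapezoids and
their lists of arcs are found in $O(M\rho)$ expected time, up to logarithmic
factors. (Several families are handled by repeating arcs until the families have
about the same size.) If $\rho>|\Gamma_i|$, no arc of $\Gamma_i$ meets a
trapezoid.

\paragraph{Coarse cells and generators.}
Let $\calA$ consist of the edges of the maps $\spm(v)$, $v\in\calV$, including
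the polygon edges, and of the lines through two vertices. A cutting with
$\rho=n$ divides a bounding box of $\calP$ into $O(n^2)$ \emph{coarse cells},
each met by $O(n)$ arcs of $\calA$. Until Section~\ref{sec:center} we fix one
coarse cell $\sigma$.

A point $s\in\sigma\cap\calP$ is \emph{ordinary} if it lies on no arc of
$\calA$. For such $s$, the shortest path to each $v\in\calV$ has a unique
\emph{first vertex} $u(v)$, which is $v$ itself if $s$ sees $v$. A pair
$g=(u,v)$ is a \emph{generator} if $u=u(v)$ for some ordinary $s$. Since $O(n)$
map edges meet $\sigma$, there are $O(n)$ generators. For $s,t\in\bbR^2$ put
\[ f_g(s,t)=|su|+d(u,v)+|vt|. \]

\section{Observations}\label{sec:obs}

For $r>0$ let $H(s,r)$ be the number of connected components of
$\{t\in\calP: d(s,t)>r\}$. Thus $\dmax(s)\le r$ if and only if $H(s,r)=0$. In
this section we determine where $H$ changes.

\subsection{Critical Points and Peaks}

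Let $s$ be ordinary and let $t\in\calP\setminus(\calV\cup\{s\})$. A point of
$\calV\cup\{s\}$ is a \emph{site} of $t$ if it is the last such point on some
shortest path from $s$ to $t$. Its \emph{direction} is the unit vector pointing
from $t$ to it. If $t$ lies on a polygon edge $e$, then $e$ is also a site, and
its direction is the outward normal.

We call $t$ \emph{critical} if the origin is in the convex hull of its
directions. We call $t$ a \emph{peak} if it has a \emph{spanning triple}, that
is, three sites whose directions positively span the plane. A spanning triple
consists of three vertices, or of two vertices and an edge. In particular, $s$
does not see a peak.

A limit of shortest paths is a shortest path. So at every pair near $(s,t)$, the
distance $d$ equals a function $f_g$ (or the length of the straight segment)
that has the value $d(s,t)$ at $(s,t)$ and whose last vertex (or $s$) lies in
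the direction of a site of $t$. If $t$ is not critical, some vector has a
negative inner product with all its directions. Moving along this vector stays
in $\calP$ and increases $d$ at a positive rate, at all pairs near $(s,t)$.
Hence a local maximum of $d(s,\cdot)$ is a vertex or a critical point.

The \emph{pair curves} of $r$ are the following $O(n^2)$ curves in the variable
$s$. They are counted with multiplicity.
\begin{enumerate}
\item[(a)] $|su|+d(u,v)+|vv'|+d(v',u')+|u's|=2r$, for generators $(u,v)$ and
$(u',v')$.
\item[(b)] $|su|+d(u,v)+\dist(v,\ell_e)=r$, and $\dist(s,\ell_e)=r$, for a
generator $(u,v)$ and a polygon edge $e$.
\item[(c)] $|su|+d(u,x)=r$, for $u\in\calV$ and a vertex $x$ of $\spm(u)$.
\end{enumerate}
Suppose $s$ is on no pair curve and $d(s,t)=r$. By (c), $t\notin\calV$. By (a)
and (b), no two directions of $t$ are opposite, so if $t$ is critical then it is
a peak. In that case, by (c) again, the vertices of a spanning triple do not all
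have the same first vertex.

\begin{lemma}\label{lem:stable}
Let $s_0$ be ordinary and on no pair curve of $r_0$. Then $s_0$ has finitely
many peaks $t_1,\dots,t_k$ at distance $r_0$. For all $(s,r)$ near $(s_0,r_0)$,
the function $d(s,\cdot)$ has exactly one local maximum near each $t_i$, and it
is a peak. If $\mu_i(s)$ denotes its value, then
$H(s,r)=c+|\{i:\mu_i(s)>r\}|$ for a constant $c$.
\end{lemma}
\begin{proof}
Let $x$ be the direction of a vertex site of $t$. Re-aiming the end of the
corresponding path gives
$d(s,t')\le d(s,t)-\langle x,t'-t\rangle+O(|tt'|^2)$ for $t'\in\calP$ near $t$.
At a peak, some such $x$ satisfies $\langle x,t'-t\rangle\ge\kappa|tt'|$, where
$\kappa>0$ is fixed. So peaks are strict local maxima. The critical points at
distance $r_0$ form a compact set of peaks, and this set is therefore finite.

Take a small $\eta>0$, and let $N_i$ be the component of
$\{d(s_0,\cdot)\ge r_0-\eta\}$ that contains $t_i$. For $s$ near $s_0$, the
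maximum of $d(s,\cdot)$ on $N_i$ is a local maximum. Any local maximum in $N_i$
is critical, and its directions are close to directions of $t_i$, no two of
which are opposite. So it is a peak, with a uniform $\kappa$. By the estimate
above it is the strict maximum on $N_i$, and so it is unique. Thus $N_i$
contains one component of $\{d(s,\cdot)>r\}$ if $\mu_i(s)>r$, and none
otherwise.

Outside the sets $N_i$, the compact band $\{|d(s_0,\cdot)-r_0|\le\eta\}$
contains no vertex and no critical point. A partition of unity gives a vector
field on it that points into $\calP$ along the boundary and increases
$d(s,\cdot)$ at a positive rate for all $s$ near $s_0$. Its flow retracts
$\{d(s,\cdot)>r\}\setminus\bigcup_i N_i$ onto $\{d(s_0,\cdot)\ge r_0+\eta\}$.
Let $c$ be the number of components of the latter set.
\end{proof}

\subsection{Peak Arcs}

A \emph{triple} $A$ consists of three generators, or of two generators and a
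polygon edge $e$, where the generators do not all have the same first vertex.
There are $O(n^3)$ triples. Define
\[ G_A(s)=\min_t\ \max_{g\in A}f_g(s,t), \]
where $t$ ranges over the plane in the first case and over $\ell_e$ in the
second. The function $G_A$ is convex. The minimizer $t_A(s)$ is unique because
disks are strictly convex. A generator $g$, not necessarily in $A$, is
\emph{tied} at $s$ if $f_g(s,t_A(s))=G_A(s)$.

If $A$ gives a spanning triple of a peak $t$ of $s$, then $t=t_A(s)$ and
$G_A(s)=d(s,t)$. By the implicit function theorem, the generators of $A$ remain
tied near $s$, the functions $t_A$ and $G_A$ are analytic there, and
\begin{equation}\label{eq:grad}
\nabla G_A(s)=\sum_{g=(u,v)\in A}\lambda_g\,\frac{s-u}{|su|}
\qquad\text{with all }\lambda_g>0 .
\end{equation}
We ignore triples that do not give a spanning triple of any peak.

\begin{observation}\label{obs:strict}
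There is no line segment on which $G_A$ is constant and all generators of $A$
are tied.
\end{observation}
\begin{proof}
Move $s$ linearly along such a segment, and move $t$ linearly between the
minimizers at its two ends. By convexity and uniqueness, $t=t_A(s)$ throughout.
So each $f_g$ with $g=(u,v)\in A$ is constant, and both $|su|$ and $|vt|$ are
affine. If $t$ is stationary, then $|su|$ is constant on a segment, which is
impossible. Otherwise all the vertices $v$ lie on the line along which $t$
moves. This line is $\ell_e$ if $e\in A$. Then $A$ is never spanning.
\end{proof}

Let $\gamma_A$ be the curve $G_A(s)=r$. For a generator $g$, let $B_{A,g}$ be
the boundary of the set of points at which $g$ is tied. It has dimension at most
one. We call $r$ \emph{generic} if, for all $A$ and $g$, we have $r\ne\min G_A$
and $\gamma_A\cap B_{A,g}$ is finite. All but finitely many $r$ are generic. We
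assume that $r$ is generic until we say otherwise.

We cut $\gamma_A$ at the following $O(n)$ \emph{breakpoints}.
\begin{enumerate}
\item The points of $\gamma_A\cap B_{A,g}$, for every generator $g$.
\item The points where one of these conditions changes along $\gamma_A$:
$s\in\sigma$; $s$ is on a given arc of $\calA$ that meets $\sigma$; $t_A(s)$ is
on a given line $\ell_e$; $t_A(s)$ is on the line through a vertex $v$ of $A$
and a given other vertex; the directions of $A$ at $t_A(s)$ positively span the
plane.
\item $O(1)$ further points, so that each open piece is vertical or
$x$-monotone, and both the piece and $t_A$ along it are analytic.
\end{enumerate}
We keep a piece if its points $s$ are ordinary and $t_A(s)$ is a peak at
distance $r$ with spanning triple $A$.

This holds either at all points of a piece or at none. Indeed, first vertices,
visibility, spanning and ties are constant on a piece. Given these, the
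condition $d(s,t_A(s))=r$ is closed. It is also open, because nearby the
distance is given by generators that are tied along the whole piece. So one test
per piece suffices. It takes $O(n\log n)$ time, by checking visibility and
locating $s$ and $t_A(s)$ in all maps $\spm(v)$. By
Observation~\ref{obs:strict}, no kept piece is vertical.

Suppose two kept pieces have a common point $s$ with the same peak. Then the
generators of each are tied along the other. So their lifts $(s,t_A(s))$ to
$\bbR^4$ lie on the same analytic curve and overlap. We sort the pieces by the
curves that support their lifts and trim away these overlaps. The remaining open
pieces are the \emph{peak arcs}. Two different peak arcs through a point $s$ now
\emph{represent} different peaks of $s$.

\begin{lemma}\label{lem:arcs}
There are $O(n^4)$ peak arcs and breakpoints, and they can be computed in
$O(n^5\log n)$ time. Let $s$ be ordinary, on no pair curve, and not a
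breakpoint. Then every peak $t_i$ of $s$ at distance $r$ is represented by
exactly one peak arc. If $A$ is the triple of this arc, then $\mu_i=G_A$ in a
neighborhood of $s$.
\end{lemma}
\begin{proof}
Only the last claim remains to be shown. For $s'$ near $s$, the peak near $t_i$
has a spanning triple $A'$ whose generators are tied at $s$ with respect to $A$.
As $s$ is not a breakpoint, they are also tied at $s'$. Their directions at
$t_A(s')$ still span the plane, together with the edge if there is one. Hence
$t_{A'}(s')=t_A(s')$ and $\mu_i(s')=G_A(s')$.
\end{proof}

\subsection{Fine Cells}

We apply a cutting with a sufficiently large $\rho=\Theta(n)$ to $\sigma$ and
three families: the arcs of $\calA$ that meet $\sigma$, the pair curves, and the
curves $\gamma_A$. We then split the trapezoids by vertical segments until each
contains $O(n^2)$ breakpoints, and we discard those outside $\calP$. This gives
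$O(n^2)$ \emph{fine cells}. Every fine cell $\Sigma$ has the following
properties.
\begin{itemize}
\item All its points are ordinary. The first vertices $u(v)$ are the same for
all $s\in\Sigma$, and so are the cyclic orders of the rays and of the lines from
$s$ through the first vertices.
\item It is met by $O(n)$ pair curves.
\item The peak arcs, clipped to $\Sigma$, form at most $N=\Theta(n^2)$ arcs.
\end{itemize}
The fine cells and their clipped arcs are computed in $O(n^5\log n)$ expected
time.

\section{The Two-Coloring Property}\label{sec:color}

In this section we fix a fine cell $\Sigma$, and ``arc'' means a peak arc
clipped to $\Sigma$.

\begin{lemma}\label{lem:color}
In $O(n^3\log n)$ time the arcs can be colored red and blue so that only
$O(n^{3.5})$ pairs of arcs of the same color intersect.
\end{lemma}

The proof is given in Section~\ref{sec:colorproof}, after two geometric
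preparations.

\subsection{The Polygon of a Peak}

Let $t$ be a peak of $s\in\Sigma$ at distance $r$, with a given spanning triple.
The segments from $t$ to the vertices of the triple are its \emph{spokes}. We
define one \emph{piece} for each two sites of the triple.
\begin{itemize}
\item For two vertices $v,v'$, take the triangle $vtv'$, remove the convex hull
of the polygon vertices lying in it, and take the closure. This piece is bounded
by two spokes and a convex \emph{chain} from $v$ to $v'$.
\item For a vertex $v$ and an edge $e$, let $\bar v$ be the mirror image of $v$
in $\ell_e$. Do the same in the triangle $vt\bar v$, using the polygon vertices
in the half that contains $v$ together with their mirror images, and keep that
half. The chain starts at $v$ and ends with a perpendicular, possibly of length
zero, from a vertex to a \emph{foot} on $e$. If $v$ is an endpoint of $e$, the
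piece is just the spoke and the chain is the point $v$.
\end{itemize}
The \emph{polygon} $\Pi$ of the peak is the union of the three pieces. It is
star-shaped from $t$. Its boundary consists of the chains and, if $t\in e$, of
the part of $e$ between the two feet, which we call its \emph{base}.

\begin{lemma}\label{lem:poly}
The polygon $\Pi$ lies in $\calP$ and has the following properties.
\begin{enumerate}
\item For each $x\in\Pi\setminus\{t\}$, some vertex $v$ of the triple satisfies
$d(s,v)+d(v,x)<r$.
\item A chain edge between two vertices $w,w'$ satisfies
$d(s,w)+|ww'|+d(s,w')<2r$. A final perpendicular from $w$ to $e$ satisfies
$d(s,w)+\dist(w,\ell_e)<r$.
\item No shortest path from $s$ to a vertex meets $\inter\Pi$. If $\Pi'$ is the
polygon of another peak $t'$ of $s$ at distance $r$, then
$\inter\Pi\cap\inter\Pi'=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
No polygon edge crosses a spoke. So the part of a polygon edge that enters one
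of the triangles lies in the removed hull, and $\Pi\subseteq\calP$.

Let $x\neq t$ lie in the piece of $v$ and $v'$. The boundary of the convex hull
of $x$ and the chain gives a path in the piece from $v$ through $x$ to $v'$.
This path is convex and lies in the triangle, so it is shorter than
$|vt|+|tv'|$. Since $d(s,v)+|vt|=d(s,v')+|v't|=r$, statement (1) follows. The
same bound for the chain itself gives (2). For the piece of $v$ and $e$, add the
mirror images. The path from $v$ through $x$ to $\ell_e$, and also the chain,
are then seen to be shorter than $|vt|$. This gives (1) and (2) again.

For (3), consider a segment in $\calP$ each of whose ends is a vertex, a point
outside $\Pi$, or a point where the segment meets a polygon edge
perpendicularly. We claim that if it meets $\inter\Pi$, then it meets a spoke at
a point other than the site. Otherwise a maximal part of it in $\inter\Pi$ stays
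in one piece. This part has both ends on the chain, after we add mirror images
if it ends on the base. It then lies in the removed hull, a contradiction.

We have $s\notin\Pi$ because $s$ does not see $t$, and $t'\notin\Pi$ by (1). So
the claim applies to every segment of a shortest path from $s$ to a vertex or to
$t'$. By Observation~\ref{obs:cut}, such a path could meet a spoke away from its
site only by following the spoke and passing through $t$. This is excluded by
the same observation. So these paths avoid $\inter\Pi$. By symmetry, the spokes
of $t$ avoid $\inter\Pi'$.

Now suppose $y\in\inter\Pi\cap\inter\Pi'$. Since $t\notin\Pi'$, the segment $yt$
meets a chain edge of $\Pi'$ inside $\inter\Pi$. By the claim, this chain edge
meets a spoke of $t$ away from its site. The spoke ends at $t\notin\Pi'$, and
its interior contains neither $t'$ nor a vertex. So it runs neither along the
chain edge nor along the base of $\Pi'$. It therefore crosses the chain edge and
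enters $\inter\Pi'$, a contradiction.
\end{proof}

The \emph{support} of an arc is the set of first vertices $u(w)$ of all polygon
vertices $w$ on the three chains. It does not change along the arc, because the
spokes never sweep over a vertex. It has at least two elements and can be
computed in $O(n\log n)$ time. The rays from $s$ through the support divide the
plane into closed wedges, called the \emph{gaps} of the arc.

\begin{lemma}\label{lem:gap}
If two arcs intersect, then the support of each lies in a single gap of the
other.
\end{lemma}
\begin{proof}
Let $s$ be a common point. Let $t\ne t'$ be the two peaks, with polygons $\Pi$
and $\Pi'$. Let $u_1,\dots,u_k$ be the first support in cyclic order. For each
$i$ choose a vertex $w_i$ of $\Pi$ with $u(w_i)=u_i$. Let $C_i$ be the shortest
path from $s$ to $w_i$, followed by the segment $w_it$.

Shortest paths to vertices that have different first vertices meet only at $s$.
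They also avoid $\inter\Pi$ and do not pass through $t$. So the curves $C_i$
meet only at $s$ and $t$, and they divide the plane into $k$ regions. By
Lemma~\ref{lem:poly}(3), $\inter\Pi'$ lies in one region, say the one between
$C_i$ and $C_{i+1}$.

Let $w'$ be a vertex of $\Pi'$ with $u(w')\notin\{u_i,u_{i+1}\}$. The shortest
path to $w'$ meets $C_i\cup C_{i+1}$ only at $s$, so it lies in the same region.
Hence $u(w')$ is in the gap between $u_i$ and $u_{i+1}$.
\end{proof}

\subsection{Stabbing the Arcs by a Circle}

Let $p$ be a first vertex. An arc is \emph{admissible for $p$} if its support
lies in a closed half-plane bounded by the line $sp$. This does not depend on
$s\in\Sigma$.

\begin{lemma}\label{lem:stab}
A circle centered at $p$ meets $O(n)$ arcs that are admissible for $p$.
\end{lemma}
\begin{proof}
The circle has $O(1)$ components in $\Sigma$. We fix one component and one side
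of the line $sp$, and count the arcs whose support is on that side. Let $L$ be
the set of first vertices on that side, including $p$. Let $s(\lambda)$,
$0\le\lambda\le1$, move along the component toward that side, so that it meets
all these arcs. Then $|s(\lambda)u|$ is constant for $u=p$ and strictly
decreasing for every other $u\in L$. Define
\[ D_\lambda(x)=\min_{u\in L}\bigl(|s(\lambda)u|+d(u,x)\bigr). \]
This is nonincreasing in $\lambda$ and at least $d(s(\lambda),x)$. It equals
$d(s(\lambda),w)$ at every vertex $w$ with $u(w)\in L$. We call such vertices
\emph{$L$-vertices}.

Choose one meeting point on each arc. Let their parameters be
$\lambda_1\le\dots\le\lambda_k$, their peaks $t_j$, and their polygons $\Pi_j$.
All polygon vertices on the chains of $\Pi_j$ are $L$-vertices. By
Lemma~\ref{lem:poly}(1), $D_\lambda<r$ on $\Pi_j\setminus\{t_j\}$ for
$\lambda\ge\lambda_j$. Also $D_\lambda(t_j)<r$ for $\lambda>\lambda_j$, since
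the triple has a first vertex other than $p$. On the other hand,
$D_{\lambda_i}(t_i)\ge r$, and $t_i\neq t_j$ if $i\ne j$ and
$\lambda_i=\lambda_j$. Consequently,
\begin{equation}\label{eq:tri}
t_i\notin\Pi_j\ \text{ for } i>j,\qquad\text{and every $t_i$ lies in }
X=\{x\in\calP:D_0(x)\ge r\}.
\end{equation}

For each polygon edge $e$ choose a point $o_e$ just outside $\calP$, so that the
triangles spanned by $o_e$ and $e$ have disjoint interiors and lie outside the
interior of $\calP$.

\emph{The set $X$ has $O(n)$ components.}
Each component contains a local maximum of $D_0$. Define sites for $D_0$ as
before. A local maximum that is not a vertex is critical. It has at least three
sites, because with only two opposite directions a perpendicular move increases
$D_0$. Join each such maximum by segments to its vertex sites, and to $o_e$ if
it lies on $e$. By Observation~\ref{obs:cut} we obtain a plane bipartite graph.
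One side has at most $2n$ nodes and the other has minimum degree three. So there
are at most $4n$ such maxima.

\emph{A graph of links.}
The nodes of this graph are the $L$-vertices and the points $o_e$. There are two
kinds of links.
\begin{itemize}
\item If the segment $ww'$ lies in $\calP$, it is a link. It is \emph{present}
at time $\lambda$ if $D_\lambda(w)+|ww'|+D_\lambda(w')<2r$.
\item If the perpendicular from $w$ to $\ell_e$ lies in $\calP$ and ends on $e$,
then this perpendicular, continued by a segment to $o_e$, is a link. It is
present if $D_\lambda(w)+\dist(w,\ell_e)<r$.
\end{itemize}
A link that is present stays present. If it is present at time $1$ but not at
time $0$, its pair curve of type (a) or (b) meets $\Sigma$. So there are only
$O(n)$ such \emph{new} links. The links present at time $0$ avoid $X$.

By Lemma~\ref{lem:poly}(2), the chains of $\Pi_j$, closed through $o_e$ if
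$t_j\in e$, form a cycle $z_j$ of links present at time $1$. This cycle has
winding number $\pm1$ around $t_j$, and $0$ around every point of
$\calP\setminus\Pi_j$.

Move each $t_i$ slightly so that it lies on no link. This changes neither its
winding numbers for the cycles $z_j$ with $j\le i$ nor those for the cycles
present at time $0$. Let $W$ be the linear map from the real cycle space of the
links present at time $1$ to $\bbR^k$ that records the winding numbers around
$t_1,\dots,t_k$. By~\eqref{eq:tri}, the vectors $W(z_j)$ form a triangular
matrix with nonzero diagonal. So $W$ has rank $k$.

A cycle present at time $0$ has a constant winding number on each component of
$X$. So $W$ has rank $O(n)$ on the space of these cycles. Each new link raises
the dimension of the cycle space by at most one. Hence $k=O(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:color}}\label{sec:colorproof}

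An arc $\alpha$ is \emph{narrow} if its support lies in an open half-plane
bounded by a line through $s$, and \emph{wide} otherwise. No two vertices are
collinear with $s$, so every gap of a wide arc has angle less than $\pi$. The
\emph{span} of a narrow arc is the smallest convex wedge at $s$ that contains
its support. Let $I(\alpha)$ be the set of lines through $s$ that miss the
interior of the span. It is a closed interval in the circle of lines through
$s$, and its two endpoints are lines through first vertices. The cyclic order of
all these endpoints is the same throughout $\Sigma$.

Let $b=\lceil\sqrt n\,\rceil$. By sorting the endpoints, choose at least one and
at most $b$ lines through first vertices, called \emph{splitters}, so that each
open interval between consecutive splitters contains $O(N/b)$ endpoints, counted
with multiplicity. We call these open intervals \emph{buckets}. Color $\alpha$
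red if it is narrow and $I(\alpha)$ contains a splitter. Color all other arcs
blue. The running time is dominated by the computation of the supports.

Let $\alpha$ and $\beta$ be intersecting arcs of the same color. There are three
cases.

\paragraph{Both arcs are wide.}
By Lemma~\ref{lem:gap}, the support of $\beta$ lies in a wedge of angle less
than $\pi$. So this case does not occur.

\paragraph{The arc $\alpha$ is wide and $\beta$ is narrow.}
Both arcs are blue. By Lemma~\ref{lem:gap}, the span of $\beta$ lies in a gap of
$\alpha$. Every splitter meets the interior of this span, and hence the interior
of this gap. A fixed splitter meets the interiors of at most two gaps of
$\alpha$. The lines that miss the interior of the gap form a nonempty subset of
$I(\beta)$, so the gap determines the bucket that contains $I(\beta)$. Thus
there are $O(N/b)$ choices of $\beta$ for each $\alpha$, and $O(N^2/b)$ pairs in
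total.

\paragraph{Both arcs are narrow.}
We first show that $I(\alpha)\cap I(\beta)\ne\emptyset$. By Lemma~\ref{lem:gap},
the two spans are nested or have disjoint interiors. If they are nested, so are
the intervals. Otherwise write the spans as angular ranges $[0,\theta]$ and
$[\varphi,\varphi']$ with $\theta\le\varphi<\varphi'\le2\pi$. If the line of
angle $0$ is not in $I(\beta)$, then $\varphi<\pi$, and the line of angle
$\varphi$ belongs to both intervals.

Suppose that the two intervals share no splitter. Then they share a line in some
bucket, and both have an endpoint in this bucket. This is clear for blue arcs.
For red arcs, an interval with no endpoint in the bucket would contain both ends
of the bucket, while the other interval contains at least one of them. So there
are $O(b(N/b)^2)=O(N^2/b)$ such pairs.

Finally, suppose that the two intervals share a splitter $sp$. Then both arcs
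are admissible for $p$. By~\eqref{eq:grad}, the derivative of $G_A$ along a
circle centered at $p$ is nonzero at every point of an admissible arc with
triple $A$. So $|sp|$ is strictly monotone along each of the two arcs, and it
ranges over an open interval. The two ranges overlap. Charge the pair to the arc
whose range starts later, breaking ties arbitrarily. A circle around $p$ whose
radius is slightly larger than the start of that range meets all partners
charged to this arc for the splitter $sp$. By Lemma~\ref{lem:stab} there are
$O(n)$ of them. Over all arcs and splitters this gives $O(bNn)$ pairs.

\medskip
Altogether there are $O(N^2/b+bNn)=O(n^{3.5})$ pairs. \qed

\section{Solving the Decision Problem}\label{sec:dec}

\begin{lemma}\label{lem:dec}
For a coarse cell $\sigma$ and a generic $r$, we can decide in
$O(n^{5.5}\log n)$ expected time whether some $s\in\sigma\cap\calP$ has
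$\dmax(s)<r$.
\end{lemma}
\begin{proof}
We compute the peak arcs, the fine cells, and the colorings. In each fine cell
we apply a cutting with a sufficiently large $\rho=\Theta(n)$ to the $O(n)$ pair
curves and the $O(n^2)$ peak arcs. We then split the trapezoids vertically
through all breakpoints. This divides the fine cell into $O(n^2)$
\emph{elementary cells}. An elementary cell $\Delta$ contains no breakpoint and
meets no pair curve. The peak arcs meet it in $O(n)$ connected pieces, each
running from boundary to boundary.

Such a piece $\alpha$, with triple $A$, divides $\Delta$ into two parts. Let
$\chi_\alpha$ be the indicator function of the part toward which $G_A$
increases. By Lemmas~\ref{lem:stable} and~\ref{lem:arcs}, the function
$H(\cdot,r)-\sum_\alpha\chi_\alpha$ is locally constant off the arcs and does
not jump across them. Hence, off the arcs,
\[ H(s,r)=c_\Delta+\chi_{\rm red}(s)+\chi_{\rm blue}(s), \]
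where $c_\Delta$ is an integer and the other two terms are the sums of
$\chi_\alpha$ over the pieces of each color. We find $c_\Delta$ in $O(n\log n)$
time by computing $\spm(s_\Delta)$ for one point $s_\Delta$ off the arcs, and
reading $H(s_\Delta,r)$ from this map.

We construct the red arrangement and the blue arrangement in $\Delta$ separately
by plane sweep~\cite{BO}, merging coincident pieces. We decompose each
arrangement into trapezoids by vertical segments from its vertices, including
the ends of the pieces. Each trapezoid is labeled with the value of
$\chi_{\rm red}$ or $\chi_{\rm blue}$ on it. Let $m_\Delta$ be the total number
of trapezoids. Two arcs have $O(1)$ isolated common points, so
Lemma~\ref{lem:color} gives
\begin{equation}\label{eq:sum}
\sum_{\Delta\subseteq\Sigma} m_\Delta=O(n^{3.5})
\qquad\text{for every fine cell }\Sigma .
\end{equation}

A red and a blue trapezoid \emph{match} if their labels add up to $-c_\Delta$.
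Off the peak arcs and pair curves we have $\dmax\neq r$, since a farthest point
is a vertex or a critical point. So $\dmax<r$ on the intersection of two
matching trapezoids. Conversely, the set $\{\dmax<r\}$ is open in $\calP$. If it
meets $\sigma$, it therefore meets such an intersection.

For each pair of matching labels, we sweep a vertical line over the trapezoids
that carry these labels. Trapezoids of one color are disjoint. So until the
first overlap, the trapezoids on the sweep line are totally ordered, and only
neighbors have to be tested~\cite{SH}. Each trapezoid takes part in one sweep,
so the time is $O(m_\Delta\log n)$. By~\eqref{eq:sum}, each of the $O(n^2)$ fine
cells costs $O(n^{3.5}\log n)$ expected time. This dominates the other steps.
\end{proof}

\paragraph{Arbitrary radii.}
For any real $x>0$, the values $r=x-\eps$ and $r=x+\eps$ are generic for all
sufficiently small $\eps>0$. We can run the algorithm with a symbolic $\eps$.
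Except for the computation of $c_\Delta$, it depends on $r$ only through tests
of constant size. Each test, and each genericity condition, has a fixed outcome
on some interval $0<\eps<\eps_0$ that we can compute. We keep track of the
smallest $\eps_0$ encountered. On this interval we may assume that $s_\Delta$
varies continuously and avoids all peak arcs and pair curves. By
Lemma~\ref{lem:stable}, $H(s_\Delta,r)$ is then constant on the interval, so we
may evaluate it at one real value of $\eps$.

Let $r_\sigma$ be the infimum of $\dmax$ on $\sigma\cap\calP$. Taking
$r=x-\eps$, we can thus decide whether $r_\sigma<x$ in $O(n^{5.5}\log n)$
expected time.

\section{Computing the Geodesic Centers}\label{sec:center}

We first compute $r^*$, which is the minimum of $r_\sigma$ over the coarse cells
that meet the interior of $\calP$.

\begin{lemma}\label{lem:radius}
The geodesic radius can be computed in $O(n^{7.5}\log n)$ expected time.
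\end{lemma}
\begin{proof}
We first show how to find one value $r_\sigma$ in $O(n^6)$ expected time, up to
logarithmic factors. If $s$ is ordinary and $r=\dmax(s)$, then $s$ lies on a
pair curve or on a curve $\gamma_A$ of $r$. As $r$ varies, these curves lie on
$O(n^3)$ algebraic surfaces of constant degree in the space with coordinates
$(r,x,y)$. Add the cylinders over $\partial\sigma$ and over the arcs of $\calA$
that meet $\sigma$. The projection step of the cylindrical algebraic
decomposition~\cite{Col} of these surfaces yields $O(n^6)$ curves of constant
degree in the $(r,x)$-plane.

We find an interval $(r_1,r_2)$ with $r_1\le r_\sigma<r_2$ over which these
curves consist of continuous branches $x(r)$ in a fixed order. A binary search
among the $O(n^6)$ critical values of the individual curves makes the branches
continuous. Parametric search on a parallel sorting algorithm~\cite{Meg} then
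fixes their order. This uses $O(\log^2 n)$ decisions of the form
``$r_\sigma<x$''.

Over this interval, every three-dimensional cell of the decomposition projects
onto all of $(r_1,r_2)$. If the cell lies over $\sigma\cap\calP$, it is entirely
above or entirely below the graph of $\dmax$. Since $r_\sigma<r_2$, some cell is
above the graph. Hence $r_\sigma\le r_1$, and so $r_\sigma=r_1$.

Now process the $O(n^2)$ coarse cells in random order, as in~\cite{Chan}, and
maintain the smallest value $x$ found so far. For each cell decide whether
$r_\sigma<x$, and compute $r_\sigma$ only if this is the case. That happens
$O(\log n)$ times in expectation, so the decisions dominate the running time.
\end{proof}

To list the centers, we run the algorithm of Lemma~\ref{lem:dec} in all coarse
cells with $r=r^*+\eps$. The function $\dmax$ is continuous and semialgebraic,
so it takes finitely many values at its local minima. Hence every component of
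$\{\dmax<r\}$ contains a center. As the centers are finite in number, there is
exactly one component $F_z$ for each center $z$, and $F_z$ shrinks to $z$ as
$\eps\to0$. It meets no peak arc, because $\dmax\ge r$ on the peak arcs.

\begin{lemma}\label{lem:count}
Let $\Delta$ be an elementary cell. There are $O(m_\Delta)$ pairs $(R,z)$ such
that $R$ is a red or blue trapezoid of $\Delta$ that meets $F_z$.
\end{lemma}
\begin{proof}
Say that $R$ \emph{ends at} $z$ if the abscissa of a vertical side of $R$ tends
to that of $z$. The centers have distinct abscissae, so $R$ ends at no more than
two centers. Suppose that $R$ meets $F_z$ and does not end at $z$. Then either
$R$ is the topmost or bottommost trapezoid of its color at this abscissa, or
$F_z\subseteq R$, since $F_z$ is connected and meets no arc. Thus
\begin{quote}
$(*)$\quad any $k$ centers take part in $O(m_\Delta+k)$ pairs.
\end{quote}
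It remains to show that only $O(m_\Delta)$ sets $F_z$ meet $\Delta$. Call such a
center $z$ \emph{special} if a trapezoid ends at $z$ or the closure of $F_z$
meets $\partial\Delta$. There are $O(m_\Delta)$ centers of the first kind. For
any other special center, $F_z$ contains a component of $R\cap B$, where the red
trapezoid $R$ and the blue trapezoid $B$ are both topmost or both bottommost.
Only $O(m_\Delta)$ such pairs have overlapping $x$-ranges, and each intersection
has $O(1)$ components. So there are $O(m_\Delta)$ special centers.

If $z$ is not special, then $F_z$ is a component of $R\cap B$ for a single
matching pair. We claim that its closure does not touch both the top and the
bottom of $R$. Suppose it does. Then both are peak arcs. By
Lemma~\ref{lem:arcs}, $F_z$ lies on the side $G_A<r$ of each of them, where $A$
is the respective triple. So the top is the graph of a concave function and the
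bottom is the graph of a convex one. In the limit $\eps\to0$, their difference
is concave and nonnegative, and it vanishes at the abscissa of $z$, which is
interior to its domain. Hence it vanishes identically, and the top tends to a
line segment. On this segment $G_A=r^*$ and the generators of $A$ are tied,
which contradicts Observation~\ref{obs:strict}. The same claim holds for $B$.

For each special $z$, remove from every trapezoid that meets $F_z$ a thin
vertical strip containing $F_z$. By $(*)$, this leaves $O(m_\Delta)$ parts.
Within a part, the remaining sets $F_z$ have disjoint $x$-ranges, and each
avoids the top or the bottom. So after their closures are deleted, the part has
a connected component adjacent to all of them.

For a fixed pair of matching labels, these red and blue components are pairwise
disjoint. Join a red and a blue component by an edge through each remaining
$F_z$. This gives a plane multigraph with $O(1)$ edges between any two nodes.
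Summing over the labels, there are $O(m_\Delta)$ centers that are not special.
\end{proof}

We now modify the sweeps of Lemma~\ref{lem:dec} so that they do not stop. When a
red trapezoid $R$ is found to overlap a matching blue one, we report the limit
$z$ of a common point, which is a center. We then take $R$ off the sweep line.
If $R$ extends beyond the abscissa of $z$ in the limit, we reinsert it just to
the right of this abscissa, after all events whose abscissae tend to it.

No center is lost, because no other center has the same abscissa. Each report
belongs to a different pair $(R,z)$. By Lemma~\ref{lem:count}, the sweeps in
$\Delta$ therefore take $O(m_\Delta\log n)$ time and report $O(m_\Delta)$
points. Every $F_z$ meets the intersection of some matching pair, so every
center is reported. We remove duplicates by sorting. Summing~\eqref{eq:sum} over
the $O(n^4)$ fine cells and using Lemma~\ref{lem:radius}, we obtain our result.

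\begin{theorem}\label{thm:main}
A polygonal domain with $n$ vertices has $O(n^{7.5})$ geodesic centers. They can
all be computed, together with the geodesic radius, in $O(n^{7.5}\log n)$
expected time.
\end{theorem}

\end{document}
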